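\documentclass[prd,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb,bm}
\usepackage[colorlinks]{hyperref}
\newcommand{\rme}{\mathrm{e}}

\begin{document}

\title{Unified dark sectors with exact $\Lambda$CDM expansion and growth
in scalar-torsion theories of gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a scalar-torsion model in which one canonical field, coupled to
the torsion vector, replaces both dark matter and dark energy. For any baryon
fraction $0\leq f_b<1$ the model has as exact solutions the flat $\Lambda$CDM
expansion history and the linear $\Lambda$CDM growing mode, at all wavelengths
and from the matter era to the de Sitter phase. The growth suffers no Jeans
suppression, although the squared sound speed in the matter era is
$3f_b/(20-9f_b)$. Linear perturbations have no ghost or gradient
instabilities, and in the presence of baryons a monotone energy bounds the
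remaining density modes, with constants independent of the wavenumber. The
known tetrad constraint that forbids curvature perturbations in such theories
is avoided by a helical tetrad, around which we solve the antisymmetric field
equations to all orders of perturbation theory. Finally, we show that de Sitter
space attracts the entire expanding branch of flat Friedmann solutions, and we
obtain an exact inhomogeneous solution that follows $\Lambda$CDM up to
arbitrarily large density contrast. Radiation is not included.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Cosmological data call for two dark ingredients, one that accelerates the
expansion and one that clusters like a pressureless fluid. In the
$\Lambda$CDM model they are a cosmological constant and Cold Dark Matter (CDM).
Either of them could instead be a dynamical field \cite{Copeland}, or the effect
of a modification of gravity. Among the modifications built on torsion
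\cite{Cai}, the scalar-torsion theories couple a scalar field to the torsion
scalar \cite{Geng,HJU} or to the torsion vector \cite{Otalora,BW,Hohmann}.

A more economical possibility is that the two ingredients are a single
component, such as the Chaplygin gas \cite{Kamenshchik,Bento}. The difficulty
lies in the perturbations. Unless the squared sound speed is below about
$10^{-5}$ in magnitude, an adiabatic unified fluid develops oscillations or
instabilities that spoil the matter power spectrum \cite{Sandvik}. One can
cancel the pressure perturbation by postulating suitable entropy perturbations
\cite{Reis}, or make the sound speed very small, as in kinetic models
\cite{Scherrer,GH}. One can also make it vanish identically, through a
constraint \cite{LSV,mimetic} or by breaking diffeomorphism invariance
\cite{silent}, in which case $\Lambda$CDM can be reproduced exactly. Horndeski
scalars can imitate the dark matter background \cite{Rinaldi,Koutsoumbas}.
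For their clustering, the result closest to ours is that of Diez-Tejedor,
Flores and Niz \cite{DFN}. They found shift-symmetric theories whose scalar
clusters as CDM in an Einstein--de Sitter universe without ordinary matter,
again with zero sound speed, and they argued that in their class the agreement
is lost when baryons are added.

Leon, Paliathanasis, Saridakis and Basilakos \cite{LPSB} proposed a
unification based on the coupling $(1+\xi\phi^2)T$, with potentials selected by
Noether symmetries. In their solutions the total equation-of-state parameter
stays near zero for some time and then approaches $-1$. They did not include
baryons or compute the growth of structure, and for stability they referred to
the literature. However, Wu \cite{Wu} and Raatikainen and R\"as\"anen \cite{RR}
had shown that, around the usual diagonal tetrad, the antisymmetric field
equations of such theories force the curvature perturbation to vanish. A
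propagating scalar is recovered if the Lagrangian is nonlinear in $T$, with unit
sound speed for a canonical field \cite{UO}.

In this work we extend the unification of \cite{LPSB} from an approximate
description of the background to an exact description of both the background
and the growing mode, with baryons included. We use two ideas. The first is to
represent the flat Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) metric by
a helical tetrad, which removes the obstruction of \cite{Wu,RR}. The second is
to fix the torsion coupling by the $\Lambda$CDM growth rate. The pressure of the
dark component then responds to the difference between its density contrast and
that of the baryons, and this difference vanishes in the growing mode. To our
knowledge, this is the first Lagrangian unified model that has a nonzero sound
speed and yet contains the $\Lambda$CDM growing mode exactly at every
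wavelength.

The paper is organized as follows. Section \ref{sec2} introduces the action,
and Section \ref{sec3} solves the tetrad constraints. In Section \ref{sec4} we
construct the model and determine its homogeneous dynamics. In Section
\ref{sec5} we study the growth of structure and the stability of the
perturbations. Section \ref{sec6} contains the conclusions and the limitations
of the analysis.

\section{Scalar-torsion theories}
\label{sec2}

We work with an orthonormal tetrad $e_A=e_A^\mu\partial_\mu$, vanishing spin
connection, signature $(-,+,+,+)$ and units $8\pi G=1$. The torsion tensor and
the torsion vector are
\begin{equation}
T^\lambda{}_{\mu\nu}=e_A^\lambda(\partial_\mu e^A_\nu-\partial_\nu e^A_\mu),
\qquad
T_\mu\equiv T^\nu{}_{\nu\mu}=-e^A_\mu\,\nabla_\nu e_A^\nu ,
\label{torsion}
\end{equation}
where $\nabla$ is the Levi-Civita derivative. The torsion scalar
$T=\frac14T^{\rho\mu\nu}T_{\rho\mu\nu}+\frac12T^{\rho\mu\nu}T_{\nu\mu\rho}
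-T_\mu T^\mu$ is related to the Ricci scalar by $R=-T+2\nabla_\mu T^\mu$. We
consider the action \cite{Otalora,BW,Hohmann}
\begin{equation}
S=\int d^4x\sqrt{-g}\left[-\frac12T+T^\mu\partial_\mu C(\phi)
-\frac12\partial_\mu\phi\,\partial^\mu\phi-V(\phi)\right]+S_b ,
\label{action}
\end{equation}
where $S_b$ describes pressureless baryons minimally coupled to the metric.
There is no separate dark matter component.

The gravitational part of (\ref{action}) is the theory of \cite{LPSB} with a
general coupling function, written in another conformal frame \cite{Hohmann}.
Indeed, the coframe $\tilde e^A_\mu=\rme^{-C/2}e^A_\mu$ has
$\tilde T=\rme^{C}[T-2T^\mu\partial_\mu C-\frac32(\partial C)^2]$, and the
Lagrangian becomes
\begin{equation}
-\frac12F\tilde T-\frac12(\tilde\partial\tilde\phi)^2-F^2V,\qquad
F=\rme^{C},\qquad d\tilde\phi^2=F\left(1+\tfrac32C'^2\right)d\phi^2 ,
\label{jordan}
\end{equation}
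with primes denoting derivatives with respect to $\phi$.

From now on $\phi$ is constant on the slices of a spacelike foliation. We denote
by $N$, $N^i$, $h_{ij}$ and $n^\mu$ the lapse, shift, induced metric and future
unit normal, and by $\mathcal D_i$ the derivative of $h_{ij}$. We also write
$K=\nabla_\mu n^\mu$ and $\phi_n=n^\mu\partial_\mu\phi$.

The choice of the physical frame is essential. Suppose instead that the
physical metric is that of a pure $F(\phi)T$ theory, as in \cite{LPSB}. Its
field equations have the form \cite{HJU}
\begin{equation}
FG_{\mu\nu}+S_{\mu\nu}{}^\rho\partial_\rho F=\partial_\mu\phi\,\partial_\nu\phi
-g_{\mu\nu}\left[\tfrac12(\partial\phi)^2+V\right]+\mathcal T^{b}_{\mu\nu},
\label{FT}
\end{equation}
where the superpotential $S_{\mu\nu\rho}$ is antisymmetric in its last two
indices. Let the metric be a $\Lambda$CDM solution,
$G_{\mu\nu}=\varrho v_\mu v_\nu-\Lambda g_{\mu\nu}$ with $\varrho>0$, and let
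$\mathcal T^b_{\mu\nu}=f_b\varrho v_\mu v_\nu$ with constant $f_b$ and
$F\neq f_b$. Since $\partial_\rho F\propto n_\rho$, contraction of (\ref{FT})
with $n^\nu$ eliminates the torsion and leaves
\begin{equation}
(F-f_b)\,\varrho\,(v\cdot n)\,v_\mu=
\left(F\Lambda-\tfrac12\phi_n^2-V\right)n_\mu .
\label{nogo}
\end{equation}
Thus $n=v$. The dust flow is geodesic, so $\mathcal D_iN=0$ and $\phi_n$ is
constant on each slice. By (\ref{nogo}) so is $\varrho$. Hence the comoving
density contrast vanishes, whatever $F$, $V$ and the tetrad may be. The same
steps hold at first order in perturbations. Therefore a rolling field cannot
reproduce the $\Lambda$CDM growing mode in that frame, and we adopt
(\ref{action}).

\section{Tetrad constraints and fluid description}
\label{sec3}

\subsection{Adapted tetrads}

Up to a boundary term, the only part of (\ref{action}) that depends on the
tetrad other than through the metric is
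\begin{equation}
S_C=-\int d^4x\sqrt{-g}\;\eta^{AB}e_A(C)\,\nabla_\mu e_B^\mu .
\label{SC}
\end{equation}
Under $\delta e_A=\lambda_A{}^Be_B$, with $\lambda^{AB}$ antisymmetric, the
terms without derivatives of $\lambda^{AB}$ cancel, and
\begin{equation}
\delta S_C=-\int d^4x\sqrt{-g}\;e_A(C)\,e_B(\lambda^{AB})
=\frac12\int d^4x\sqrt{-g}\;\lambda^{AB}\,
\nabla_\mu\left[e_A(C)e_B^\mu-e_B(C)e_A^\mu\right].
\label{varSC}
\end{equation}
The first integrand vanishes identically if $\lambda^{AB}=\lambda^{AB}(\phi)$.
Lorentz transformations that depend only on $\phi$ are therefore a symmetry,
analogous to the remnant symmetry of $f(T)$ gravity \cite{FF}.

Let us split $e_A=\nu_An+\bm e_A$, with $\bm e_A$ tangent to the slices. The
vector in square brackets in (\ref{varSC}) equals
$(\dot C/N)(\nu_A\bm e_B-\nu_B\bm e_A)$, and a tangent vector $J$ has
$\nabla_\mu J^\mu=N^{-1}\mathcal D_i(NJ^i)$. Hence the antisymmetric field
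equations are
\begin{equation}
\dot C\;\mathcal D_i\left(\nu_A\bm e_B^i-\nu_B\bm e_A^i\right)=0 .
\label{lorentz}
\end{equation}
We call a tetrad adapted if $e_0=n$. Such a tetrad solves (\ref{lorentz})
whenever its spatial legs are divergence free,
\begin{equation}
\mathcal D_i\bm e_a^i=0,\qquad a=1,2,3 .
\label{divfree}
\end{equation}

Any variation of an adapted tetrad at fixed $\phi$ is the sum of a local
Lorentz transformation and a variation that keeps it adapted. If
(\ref{divfree}) holds the former does not contribute. We may then derive the
remaining equations from the value of (\ref{SC}) on adapted tetrads, namely
\begin{equation}
S_C=\int d^4x\sqrt{-g}\,\beta K=\int dt\,d^3x\,\frac{\dot C}{N}
\left[\partial_t\sqrt h-\partial_i(\sqrt hN^i)\right],\qquad
\beta\equiv C'\phi_n .
\label{reduced}
\end{equation}
Variation with respect to $N$, $N^i$ and $h_{ij}$ gives
\begin{equation}
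G_{\mu\nu}=\mathcal T^b_{\mu\nu}+\mathcal T^\phi_{\mu\nu},\qquad
\mathcal T^\phi_{\mu\nu}=(\rho_\phi+p_\phi)n_\mu n_\nu+p_\phi g_{\mu\nu}
+n_\mu j_\nu+j_\mu n_\nu ,
\label{einstein}
\end{equation}
where
\begin{equation}
\rho_\phi=\tfrac12\phi_n^2+V+\beta K,\qquad
p_\phi=\tfrac12\phi_n^2-V-n^\mu\partial_\mu\beta,\qquad
j_\mu=(\delta_\mu^\nu+n_\mu n^\nu)\partial_\nu\beta .
\label{fluid}
\end{equation}
By diffeomorphism invariance, the scalar-field equation follows from the tetrad
and baryon equations wherever $\phi_n\neq0$.

Since $\beta K=-C'\Box\phi+\nabla^\mu C\,\nabla_\mu\ln|\phi_n|$, the reduced
theory belongs to the kinetic gravity braiding class \cite{KGB}, and
(\ref{fluid}) is the corresponding imperfect fluid \cite{PSV}. Adapted tetrads
were used as an ansatz in \cite{WuGeng}. It remains to decide whether
(\ref{divfree}) can be satisfied, and whether non-adapted tetrads bring in
further modes.

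\subsection{Helical tetrad}
\label{sechel}

For the metric $ds^2=-dt^2+a^2(t)\,d\bm x^2$ we choose $e_0=\partial_t$ and
$\bm e_a=\bm E_a/a$, with
\begin{equation}
\bm E_1=(\cos qz,-\sin qz,0),\qquad \bm E_2=(\sin qz,\cos qz,0),\qquad
\bm E_3=(0,0,1),
\label{helical}
\end{equation}
where $q$ is a constant. The diagonal tetrad corresponds to $q=0$. Tetrads with
less symmetry than their metric have been considered for Minkowski space in
$f(T)$ gravity \cite{GG} and for FLRW in Nieh--Yan gravity \cite{LiRao}. The
vectors (\ref{helical}) are divergence free, so the background equations do not
depend on $q$. Moreover, $\nabla\times\bm E_{1,2}=q\bm E_{1,2}$. Thus any vector
field $\bm X$ satisfies
\begin{equation}
\nabla\cdot(\bm X\times\bm E_a)=\bm E_a\cdot L\bm X,\qquad
L\bm X\equiv\nabla\times\bm X-q\bm X_\perp ,
\label{L}
\end{equation}
where $\perp$ denotes the projection orthogonal to the $z$ axis. The operator
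$L$ has constant coefficients. Rotating about the axis so that
$\bm k=(k_\perp,0,k_z)$, we find
\begin{equation}
L(\bm k)=\begin{pmatrix}-q&-ik_z&0\\ ik_z&-q&-ik_\perp\\ 0&ik_\perp&0
\end{pmatrix},\qquad \det L(\bm k)=qk_\perp^2 .
\label{det}
\end{equation}

We take $q\neq0$ and consider smooth perturbations that are periodic in a cubic
box of arbitrary size. We orient the box so that the $z$ axis has components
$(1,\sqrt2,0)/\sqrt3$ along its edges. The wave vectors are then proportional to
integer vectors $\bm l$, for which
\begin{equation}
l_\perp^2=l_3^2+\tfrac13(\sqrt2\,l_1-l_2)^2\geq\frac{1}{9|\bm l|^2},
\qquad \bm l\neq0,
\end{equation}
because $|2l_1^2-l_2^2|\geq1$ unless $l_1=l_2=0$. Hence $L(\bm k)^{-1}$ exists
for every $\bm k\neq0$ and grows at most polynomially. On constant vectors
$L\bm X=-q\bm X_\perp$. It follows that $L\bm X=\bm S$ has a smooth periodic
solution exactly when $S_z$ has zero mean, and that the solution is unique up to
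a constant vector along the axis.

We now use the slices of constant $\phi$ as time slices and assume
$\dot C\neq0$. Any tetrad near (\ref{helical}) is a boost, with parameters
$B_a=\bm B\cdot\bm E_a$, of an adapted tetrad with legs
$h^{-1/2}\mathsf R(\bm\theta)\bm E_a$. Here $h^{-1/2}$ is the inverse square
root of the matrix $h_{ij}$ and $\mathsf R(\bm\theta)$ is the rotation with
vector $\bm\theta$. We take $\bm B$, $\bm\theta$ and the metric to be periodic.
A translation by a period then changes the tetrad by a constant rotation about
its third leg, so the torsion tensor is periodic too. We expand all the fields
in powers of the perturbation amplitude and proceed by induction on the order
$m$.

Suppose that $\bm B$ vanishes below order $m$. At order $m$ the spatial
components of (\ref{lorentz}) read
$\nabla\cdot(B^{(m)}_a\bm E_b-B^{(m)}_b\bm E_a)=0$, which by (\ref{L}) is
$L\bm B^{(m)}=0$. Therefore $\bm B^{(m)}$ is a spatially constant boost along
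the third leg, and the remnant symmetry removes it. The tetrad is thus adapted
to all orders.

The other components of (\ref{lorentz}) reduce to (\ref{divfree}), that is, to
the vanishing of the periodic vector
$\sum_a\bm E_a\,\partial_i(\sqrt h\,\bm e_a^i)$. At order $m$ this gives
\begin{equation}
L\bm\theta^{(m)}=\bm S^{(m)},
\label{theta}
\end{equation}
where $\bm S^{(m)}$ depends on $h_{ij}$ and on the lower orders of $\bm\theta$.
The $z$ component of that vector is the divergence of the periodic field
$\sqrt h\,\bm e_3$, so it has zero mean for any $\bm\theta$. The same is true of
$(L\bm\theta^{(m)})_z$, and hence of $S_z^{(m)}$. Consequently (\ref{theta}) can
always be solved, uniquely up to a remnant rotation.

In summary, \emph{around the helical tetrad the full theory is equivalent to
Eqs.~(\ref{einstein}), (\ref{fluid}) at every order of perturbation theory}. The
six Lorentz variables are fixed by the metric up to the remnant symmetry, and
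they place no restriction on it. In particular, neither $q$ nor the direction of
the axis appears in the equations for the metric and the matter.

The diagonal tetrad behaves differently. For $q=0$ and
$h_{ij}=a^2(\delta_{ij}+\mathsf h_{ij})$, the first-order equation (\ref{theta})
is $(\nabla\times\bm\theta)_i=\frac12(\partial_j\mathsf h_{ij}
-\partial_i\mathsf h_{jj})$. Its divergence says that the scalar curvature of
the slices is unperturbed, which is the obstruction of \cite{Wu,RR}.

\section{Analytic solutions and asymptotic dynamics}
\label{sec4}

\subsection{The $\Lambda$CDM functions}

We first collect the properties of the history that we want to reproduce. For
$\Lambda>0$, and with a suitable normalization of the scale factor, it is
\begin{equation}
a=\sinh^{2/3}\left(\tfrac12\sqrt{3\Lambda}\,t\right),\qquad
\rho_m=\Lambda a^{-3},\qquad 3H^2=\Lambda+\rho_m,\qquad \dot H=-\tfrac12\rho_m .
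\label{lcdm}
\end{equation}
We write $\Omega_m=\rho_m/(3H^2)$ and define
\begin{equation}
I=\int_0^ta\,dt,\qquad \Theta=\frac aI,\qquad U=\Theta-H,\qquad
\gamma=\frac U\Theta,\qquad D=\frac53a\gamma=\frac53(a-HI).
\label{defs}
\end{equation}
Differentiation gives $\dot D=\frac56\rho_mI$, and thus
\begin{equation}
\ddot D+2H\dot D=\tfrac12\rho_mD,\qquad \rho_mD+2H\dot D=\frac{5\Lambda}{3a^2}.
\label{growth}
\end{equation}
So $D$ is the usual growth function \cite{Heath}, with $D\simeq a$ at early
times. In terms of $\omega=\dot D/D$ and $\ell=1/\omega$, the definitions imply
\begin{equation}
2U=\rho_m\ell,\qquad \dot\Theta=-U\Theta,\qquad
\dot U=\tfrac12\rho_m-U\Theta,\qquad \dot\ell=1+(2H-U)\ell,\qquad
\dot\gamma=-(H-\omega)\gamma .
\label{ident}
\end{equation}

We also need some bounds. We have
$a/H=\int_0^t(1+\frac32\Omega_m)\,a\,dt$, and $\Omega_m$ decreases from $1$ to
$0$. Therefore $1+\frac32\Omega_m\leq\Theta/H\leq\frac52$, which gives
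\begin{equation}
0<U\leq\tfrac32H,\qquad \Omega_mH\leq\omega\leq H,\qquad 0<\gamma\leq\tfrac35 .
\label{bounds}
\end{equation}
The same integral, expressed through $u=1/a$, yields
\begin{equation}
\gamma(u)=\frac32\,u\sqrt{1+u^3}\int_u^\infty\frac{y\,dy}{(1+y^3)^{3/2}}
\;\geq\;\frac35\,\Omega_m^{1/3}.
\label{gamma}
\end{equation}
The inequality follows on multiplying the integrand by $y(1+y^3)^{-1/3}\leq1$
and using $\Omega_m=u^3/(1+u^3)$.

\subsection{Coupling function and potential}

Let $0\leq f_b<1$ be the baryon fraction, and set $f_c=1-f_b$ and
$\rho_c=f_c\rho_m$. In the $\Lambda$CDM growing mode, the density contrast
$\delta$ and the expansion of the comoving slices are related by
$\delta K=-\omega\delta$. If $\phi$ is uniform on these slices, (\ref{fluid})
gives $\delta\rho_\phi=\dot C\,\delta K$, which equals $\rho_c\delta$ precisely
when $\dot C=-\rho_c\ell$. The two Friedmann equations then determine
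$\dot\phi^2$ and $V$. We are led to require that, along (\ref{lcdm}),
\begin{equation}
\dot C=-2f_cU,\qquad \dot\phi^2=2f_cU(4H+U),\qquad
V=\Lambda+f_c\left(\rho_m+2HU-U^2\right).
\label{design}
\end{equation}
The kinetic energy is positive by (\ref{bounds}). Since $U=H\gamma/(1-\gamma)$
and $\dot u=-Hu$, the model is given in parametric form by
\begin{align}
\phi(u)&=\int_0^u\frac{\sqrt{2f_c\gamma(4-3\gamma)}}{1-\gamma}\,\frac{du}{u},
\qquad
C(u)=2f_c\int_0^u\frac{\gamma}{1-\gamma}\,\frac{du}{u},\nonumber\\
V(u)&=\Lambda\left[1+f_cu^3+f_c(1+u^3)\,
\frac{\gamma(2-3\gamma)}{3(1-\gamma)^2}\right].
\label{model}
\end{align}
Its only parameters are $\Lambda$ and $f_b$.

These formulas define a regular theory for all real $\phi$. By (\ref{gamma}),
$\gamma/u$ is analytic and positive for $u\geq0$. Setting $u=w^2$, we see that
$d\phi/dw$ is an even, positive, analytic function of $w\in\mathbb R$.
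Furthermore, $\gamma\to3/5$ as $u\to\infty$, so $\phi$ is unbounded. Hence
$\phi(w)$ is an odd analytic diffeomorphism of the real line, and $C(\phi)$ and
$V(\phi)$ are even analytic functions. They satisfy $C\geq0$ and
$V\geq\Lambda$. Near the origin
\begin{equation}
C=\frac{\phi^2}{16}+O(\phi^4),\qquad
V=\Lambda\left[1+\frac{\phi^2}{48}+O(\phi^4)\right],
\end{equation}
so that $F$ in (\ref{jordan}) reduces to the quadratic coupling of \cite{LPSB}
with $\xi=1/16$. For $\phi\to+\infty$ we have $C'\to\sqrt{6f_c/11}$ and
$\ln V\simeq\sqrt{6/(11f_c)}\,\phi$.

Finally, we insert (\ref{design}) into (\ref{fluid}), with $K=3H$ and
$\beta=\dot C$. Using (\ref{ident}) we obtain
\begin{equation}
\rho_\phi=\Lambda+\rho_c,\qquad
p_\phi=-\Lambda+f_c\left(2U\Theta-\rho_m+2\dot U\right)=-\Lambda .
\label{bg}
\end{equation}
Hence \emph{the $\Lambda$CDM history (\ref{lcdm}) is an exact solution}, with
$\rho_b=f_b\rho_m$ and with the field $\bar\phi(t)$ given by (\ref{model}) at
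$u=1/a(t)$. The total equation-of-state parameter is $w_{eff}=\Omega_m-1$. Note
that $\dot C\neq0$ at all times, as required in Section \ref{sechel}.

\subsection{Dynamical system analysis}

We next consider an arbitrary flat FLRW solution of the model. In this
subsection $H$ denotes its Hubble function, unless we refer explicitly to
(\ref{lcdm}). The equations are
\begin{gather}
3H^2=\tfrac12\dot\phi^2+V+3H\dot C+\rho_b,\qquad
-2\dot H-3H^2=\tfrac12\dot\phi^2-V-\ddot C,\label{fried}\\
\ddot\phi+3H\dot\phi+V'+3C'(\dot H+3H^2)=0,\qquad \dot\rho_b=-3H\rho_b .
\label{KG}
\end{gather}
With $\mathcal H=H-\frac12\dot C$ and $A=1+\frac32C'^2$, Eqs.~(\ref{fried})
become
\begin{equation}
3\mathcal H^2=\tfrac12A\dot\phi^2+V+\rho_b,\qquad
-2\dot{\mathcal H}=A\dot\phi^2+3\mathcal H\dot C+\rho_b .
\label{calH}
\end{equation}
Since $V\geq\Lambda$, the function $\mathcal H$ never vanishes. The solutions
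form two branches related by time reversal, and we call $\mathcal H>0$ the
expanding one. After $\dot H$ is eliminated from (\ref{KG}), the coefficient of
$\ddot\phi$ is $A\geq1$. We therefore have a smooth autonomous system for
$(\phi,\dot\phi,\rho_b)$ with $\rho_b\geq0$.

From (\ref{calH}) we obtain a Lyapunov function,
\begin{equation}
\mathcal L=\rme^{3C/2}\mathcal H,\qquad
\dot{\mathcal L}=-\tfrac12\rme^{3C/2}\left(A\dot\phi^2+\rho_b\right)\leq0 .
\end{equation}
Its sublevel sets are compact, because $C\geq0$ and $V\to\infty$ at large
$|\phi|$. Every solution thus exists for all future times. By LaSalle's
invariance principle \cite{LaSalle} it approaches the largest invariant subset
of $\dot\phi=\rho_b=0$. On that subset $3H^2=V$ and $V'+3C'V=0$, so $\phi$ is a
critical point of $\rme^{3C}V$.

To locate the critical points we differentiate this function along the solution
(\ref{lcdm}), which sweeps all $\phi>0$ with $\dot\phi<0$. Equations
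(\ref{ident}) and (\ref{design}) give
\begin{equation}
\frac{d}{dt}\left(\rme^{3C}V\right)=-2f_cU\rme^{3C}
\left[\Theta(2\omega+H-U)+3V\right].
\end{equation}
By (\ref{bounds}), $2\omega+H-U\geq(2\Omega_m-\frac12)H$, so the bracket is
positive for $\Omega_m\geq\frac14$. For $\Omega_m<\frac14$ its first term
exceeds $-\frac54H^2$, while $3V\geq3\Lambda>\frac{27}{4}H^2$, so it is positive
again. Since $\rme^{3C}V$ is even, its only critical point is $\phi=0$.

We conclude that \emph{every flat FLRW solution on the expanding branch tends to
de Sitter space}, with $\phi\to0$ and $3H^2\to\Lambda$.

\section{Unified dark sectors at the perturbative level}
\label{sec5}

\subsection{Linear equations}

We now perturb the solution (\ref{lcdm}). By Section \ref{sechel} it suffices to
study (\ref{einstein}), (\ref{fluid}). The perturbation of
$\mathcal T^{\phi\,\mu}{}_\nu$ supplies no vector or tensor source, so these two
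sectors obey the equations of general relativity. In particular, gravitational
waves travel at the speed of light and the Planck mass is constant.

For the scalar modes, with $k\neq0$, we use the synchronous gauge comoving with
the baryons, or with test particles if $f_b=0$. Then
$\rho_b=f_b\rho_m(1+\delta)$, and the expansion of the baryon flow is
$3H-\dot\delta$. We write $\phi=\bar\phi(t+\pi)$, so that the normal to the
slices of constant $\phi$ has $n_i=-\partial_i\pi$. Denoting by $c$ and $b$ the
background values of $\frac12\dot\phi^2$ and $\dot C$, we have
\begin{equation}
\delta\left(\tfrac12\phi_n^2\right)=\dot c\,\pi+2c\dot\pi,\qquad
\delta\beta=\frac{d}{dt}(b\pi),\qquad
\delta K=-\dot\delta+\frac{k^2}{a^2}\pi,\qquad j_i=b\,\partial_i\dot\pi .
\end{equation}
The background relations (\ref{design}) and (\ref{bg}), together with
$b=-\rho_c\ell$, imply
\begin{equation}
\dot c+\dot V+3H\dot b=-3\rho_c\Theta,\qquad 2c+3Hb=\rho_c\ell\Theta,\qquad
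\dot c-\dot V=\ddot b,\qquad 2c-2\dot b=\rho_c(1+\dot\ell).
\end{equation}
It is convenient to introduce
\begin{equation}
P=\ell\dot\pi,\qquad Y=\pi+P,\qquad W=\ell\dot\delta-\delta,\qquad
s=\frac{\delta\rho_\phi}{\rho_c}-\delta .
\end{equation}
Substitution in (\ref{fluid}) then gives
\begin{gather}
s=W+\Theta(P-3\pi)-\ell\frac{k^2}{a^2}\pi,\label{sdef}\\
\delta p_\phi=\rho_c\dot Y,\qquad
\mathcal T^{\phi\,0}{}_i=-\rho_c\,\partial_iY .\label{pY}
\end{gather}

The conservation of the scalar-field energy, and the Raychaudhuri equation of
the baryon flow, read
\begin{equation}
\dot s=-3H\dot Y-\frac{k^2}{a^2}Y,\qquad
\ddot\delta+2H\dot\delta=\tfrac12\rho_m\left(\delta+f_cQ\right),\qquad
Q\equiv s+3\dot Y .
\label{cons}
\end{equation}
By (\ref{ident}), the second equation is equivalent to
\begin{equation}
\dot W+UW=f_cUQ .
\label{Weq}
\end{equation}
We now apply $\partial_t+U$ to (\ref{sdef}). On the left we get
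$UQ-3\Theta\dot Y-k^2Y/a^2$. On the right, (\ref{Weq}) and (\ref{ident}) show
that the three terms give $f_cUQ$, $\Theta(\dot P-3\dot\pi)$ and $-k^2Y/a^2$,
respectively. Since $\dot Y=\dot\pi+\dot P$, the result is
\begin{equation}
4\dot P=f_b\gamma Q .
\label{Peq}
\end{equation}
Solving for $\dot Y$, we arrive at the pressure law
\begin{equation}
\frac{\delta p_\phi}{\rho_c}=\dot Y=c_s^2\,s+(1+3c_s^2)\,\dot\pi,\qquad
c_s^2=\frac{f_b\gamma}{4-3f_b\gamma}.
\label{cs}
\end{equation}

Equations (\ref{cs}) and (\ref{cons}) show that short waves propagate with speed
$c_s$. From (\ref{bounds}),
\begin{equation}
0\leq c_s^2\leq\frac{3f_b}{20-9f_b}<\frac3{11}.
\end{equation}
The sound speed is strictly positive when baryons are present, and it approaches
the upper value in the matter era. For $f_b=0.16$ this is $c_s^2\simeq0.026$.

For the sign of the kinetic term we use a result of \cite{BS}. In a Horndeski
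theory with unit Planck mass, the kinetic coefficient of the curvature
perturbation is $Q_S=2(\alpha_K+\frac32\alpha_B^2)/(2-\alpha_B)^2$. The reduced
theory (\ref{reduced}) has $\alpha_K=\dot\phi^2/H^2$ and $\alpha_B=\dot C/H$,
whence
\begin{equation}
Q_S=\frac{f_cU(4\Theta-3f_bU)}{(H+f_cU)^2}>0 .
\end{equation}
Thus \emph{there are no ghosts, gradient instabilities or superluminal modes at
any time}.

\subsection{The growing mode}

The sound speed in (\ref{cs}) multiplies the relative contrast $s$, and not the
contrast of the dark component itself. Consider the growing mode of
$\Lambda$CDM, which in our gauge is
\begin{equation}
ds^2=-dt^2+a^2\left[(1+2\zeta)\delta_{ij}
+\frac{12D}{5\Lambda}\,\partial_i\partial_j\zeta\right]dx^idx^j,\qquad
\delta=-\frac{6D}{5\Lambda}\nabla^2\zeta ,
\label{mode}
\end{equation}
with arbitrary $\zeta(\bm x)$, and set $\pi=0$. Then $P=Y=W=0$, so (\ref{sdef})
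and (\ref{pY}) give
\begin{equation}
\delta\rho_\phi=\rho_c\delta,\qquad \delta p_\phi=0,\qquad
\mathcal T^{\phi\,0}{}_i=0 .
\end{equation}
This is the energy-momentum tensor of a cosmological constant plus CDM comoving
with the baryons. Therefore (\ref{einstein}) holds, and (\ref{theta}) provides
the tetrad.

Hence \emph{the $\Lambda$CDM growing mode solves the linearized field equations
exactly, for every wavenumber and every $0\leq f_b<1$}. No quasi-static or
sub-horizon approximation is involved. The two Bardeen potentials are
$\Phi=\Psi=-\gamma\zeta$. Since the whole metric is that of $\Lambda$CDM, so are
the lensing, the integrated Sachs--Wolfe effect and the redshift-space
distortions produced by this mode.

\subsection{Stability of the growing mode}

We must still check that the other modes do not overtake the growing one. The
comoving density contrast of the dark component is
\begin{equation}
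\delta_d=\frac{\delta\rho_\phi}{\rho_c}+3HY=\delta+\sigma,\qquad
\sigma\equiv s+3HY .
\end{equation}
There is no anisotropic stress, so every solution has $\Phi=\Psi$ and
$k^2\Psi/a^2=-\frac12\rho_m(\delta+f_c\sigma)$. It is therefore enough to control
$\delta$ and $\sigma$.

Let us first take $f_b>0$, and define
\begin{equation}
\mu=\frac{4}{f_b\gamma}=3+\frac1{c_s^2}>6,\qquad
M^2=\frac{k^2}{a^2}+\frac32\rho_m .
\end{equation}
Equations (\ref{cons}) and (\ref{cs}) give the closed system
\begin{equation}
\dot\sigma=-M^2Y,\qquad
(\mu-3)\dot Y=\sigma-3HY+\mu\omega(Y-\pi),\qquad
\dot\pi=\omega(Y-\pi).
\label{system}
\end{equation}
We introduce the energy
\begin{equation}
\mathcal E=|\sigma|^2+M^2\left[(\mu-3)|Y|^2+\mu|\pi|^2\right].
\end{equation}
By (\ref{sdef}), $\mathcal E=0$ implies $W=0$, so $\mathcal E$ vanishes exactly
on the growing mode. We differentiate it using (\ref{system}),
$\dot\mu=(H-\omega)\mu$ and $dM^2/dt=-2HM^2-\frac32H\rho_m$. All the cross terms
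cancel, and
\begin{equation}
\dot{\mathcal E}=-\mu M^2\left[(H-\omega)|Y|^2+(H+3\omega)|\pi|^2\right]
-\frac32H\rho_m\left[(\mu-3)|Y|^2+\mu|\pi|^2\right].
\label{monotone}
\end{equation}
Since $0<\omega\leq H$, the energy never increases.

To estimate $\delta$ we note that (\ref{Weq}) and (\ref{Peq}) imply
$d(W/\Theta)/dt=4f_c\dot P/f_b$. Hence $W=\Theta(4f_cP/f_b-\mathcal B)$ for a
constant $\mathcal B$. As $\ell\dot H-H=-\Theta$, this can be written as
\begin{equation}
\frac{d}{dt}\left(\frac{\delta-\mathcal BH}{D}\right)
=\frac{4f_c}{f_b}\,\frac{\omega\Theta}{D}\,P
=\frac{6f_c}{5f_b}\,\frac{\rho_m}{a\gamma^2}\,P .
\label{amp}
\end{equation}
From $\mu-3\geq\mu/2$ and $M^2\geq\frac32\rho_m$ we have
\begin{equation}
|P|^2\leq2\left(|Y|^2+|\pi|^2\right)\leq\frac{2f_b\gamma}{3\rho_m}\,\mathcal E ,
\end{equation}
while (\ref{gamma}) gives $\rho_m/\gamma^3\leq125H^2/9$. The modulus of
(\ref{amp}) is therefore at most $\sqrt{40/3}\,f_c\sqrt{\mathcal E/f_b}\;H/a$.
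Now $\int_t^\infty(H/a)\,dt=1/a$ and $\mathcal E$ is non-increasing, so
$(\delta-\mathcal BH)/D$ converges to a constant $\mathcal A$. Integrating
(\ref{amp}) from $t$ to infinity and using $D\leq a$, we obtain
\begin{equation}
\left|\delta-\mathcal AD-\mathcal BH\right|\leq
4f_c\sqrt{\frac{\mathcal E(t_i)}{f_b}},\qquad
|\delta_d-\delta|\leq\sqrt{\mathcal E(t_i)},\qquad t\geq t_i>0 .
\label{main}
\end{equation}

Thus \emph{every linear solution is a combination of the growing and decaying
$\Lambda$CDM modes, up to a remainder that is bounded for all later times by the
initial energy}. The constants in (\ref{main}) depend neither on $k$ nor on
$t_i$. The growing mode, on the other hand, is amplified by the factor
$D(t)/D(t_i)$, which is arbitrarily large for early $t_i$.

The case $f_b=0$, which is the single-sector setting of \cite{LPSB}, can be
solved in closed form. Equations (\ref{sdef}) and (\ref{cons}) give
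$\ell\dot\delta_d-\delta_d=-(4\Theta+\ell k^2/a^2)P$, and $P$ is now constant by
(\ref{Peq}). Therefore
\begin{equation}
\delta_d=\mathcal AD+P\left[4H+k^2D\int_t^\infty\frac{dt'}{a^2D}\right].
\end{equation}
The bracket is bounded by the decreasing function
$4H+k^2\int_t^\infty a^{-2}dt'$. Once more, the only growing mode is that of
$\Lambda$CDM.

\subsection{Exact nonlinear solution}

The agreement extends to a class of collapsing solutions. Consider an exact
irrotational solution of general relativity with dust and $\Lambda$, in
synchronous comoving coordinates, whose density obeys the law of
one-dimensional collapse,
\begin{equation}
\varrho=\frac{\rho_m}{1-\lambda(\bm x)D}.
\label{zel}
\end{equation}
Mass conservation gives $K=3H-\lambda\dot D/(1-\lambda D)$. Setting
$\phi=\bar\phi(t)$ in (\ref{fluid}), we find without approximation
\begin{equation}
j_\mu=0,\qquad p_\phi=-\Lambda,\qquad
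\rho_\phi=\Lambda+\rho_c\left[1-\ell(K-3H)\right]=\Lambda+f_c\varrho .
\end{equation}
Hence the same metric solves (\ref{einstein}) with $\rho_b=f_b\varrho$. It
solves the full theory if its slices admit a triad obeying (\ref{divfree}).

We exhibit such a triad for the Szekeres solution \cite{Szekeres,MB}
\begin{equation}
ds^2=-dt^2+a^2\left(dx^2+dy^2+Z^2dz^2\right),\qquad
Z=1-\epsilon D-\tfrac12\kappa r^2,\qquad \kappa=\tfrac56\epsilon\Lambda ,
\label{szek}
\end{equation}
on the region $Z>0$, where $\epsilon>0$ and $r^2=x^2+y^2$. The nontrivial
Einstein equations for dust are
\begin{equation}
a^2(\ddot Z+3H\dot Z)=-\kappa,\qquad
\varrho=\rho_m+\frac{2H\dot Z+2\kappa/a^2}{Z}.
\end{equation}
By (\ref{growth}) the first one holds, and the second gives
$\varrho=\rho_m(1+\epsilon D/Z)$. This is (\ref{zel}) with
$\lambda=\epsilon/(1-\frac12\kappa r^2)$.

In polar coordinates let $\hat{\bm r}=\partial_r$,
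$\hat{\bm\varphi}=r^{-1}\partial_\varphi$ and $\hat{\bm z}=Z^{-1}\partial_z$. We
take $e_0=\partial_t$ and
\begin{equation}
a(\bm e_1+i\bm e_2)=\rme^{i(\varphi+qz)}\left[\hat{\bm r}
+i(\cos\alpha\,\hat{\bm\varphi}-\sin\alpha\,\hat{\bm z})\right],\qquad
a\bm e_3=\sin\alpha\,\hat{\bm\varphi}+\cos\alpha\,\hat{\bm z},
\label{triad}
\end{equation}
with $\alpha=\alpha(t,r)$. The leg $\bm e_3$ is divergence free. The divergence
of $\bm e_1+i\bm e_2$ is proportional to
$\partial_r(rZ)-Z\cos\alpha+qr\sin\alpha$, so (\ref{divfree}) becomes the
algebraic equation
\begin{equation}
Z(1-\cos\alpha)+qr\sin\alpha=\kappa r^2 .
\end{equation}
It is solved by
\begin{equation}
\tan\frac\alpha2=\frac{\kappa r}{q+\sqrt{q^2+\kappa(2Z-\kappa r^2)}} .
\end{equation}
Since $Z>0$ implies $\kappa r^2<2$, the radicand is positive on the whole region
for any $q\geq\sqrt{2\kappa}$. The triad is smooth on the axis as well. Indeed,
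it is obtained from the smooth triad with $\alpha=0$ by a rotation about
$\hat{\bm r}$, and this rotation is a smooth function of the smooth vector
$\tan(\alpha/2)\,\hat{\bm r}$.

Therefore \emph{(\ref{szek}) and (\ref{triad}) solve all the field equations of
the model exactly}. As $\epsilon\to0$ they reduce to the helical background
(\ref{helical}), and at first order in $\epsilon$ they describe a growing mode.
The density contrast $\epsilon D/Z$ grows without bound as $Z\to0$, exactly as
in $\Lambda$CDM.

\section{Conclusions}
\label{sec6}

We constructed a scalar-torsion model, Eqs.~(\ref{action}) and (\ref{model}), in
which a single canonical field plays the role of both dark sectors. The scenario
of \cite{LPSB} gave an approximately dust-like era followed by acceleration. The
present model has the exact $\Lambda$CDM expansion, accommodates any baryon
fraction below unity, and has de Sitter space as the attractor of its entire
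expanding flat FLRW branch.

Its main feature is that the field also clusters as required. The helical tetrad
removes the constraint that suppresses curvature perturbations, and it
introduces no extra mode at any order. The $\Lambda$CDM growing mode is then an
exact linear solution on all scales, the perturbations have no ghost or gradient
instabilities, and the other density modes obey the uniform bound (\ref{main}).
The limit of \cite{Sandvik} on the sound speed does not apply, because the
pressure is not adiabatic. The cancellation of the pressure perturbation
postulated in \cite{Reis} follows here from an action. There is no conflict with
\cite{DFN}, where shift symmetry was assumed and all modes were required to
agree with CDM. In our model the relative modes of baryons and dark matter
become sound waves, which in principle distinguishes it from $\Lambda$CDM.

We close with the limitations of the analysis. The functions $C$ and $V$ were
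reconstructed from the desired history, and the value of $\Lambda$ is not
explained. Radiation was not included, so we make no claim about the primary
anisotropies of the microwave background or about the transfer function that
sets $\zeta$ in (\ref{mode}). The tetrad constraints were solved order by order,
and we have not proved that the series converges. In particular, by (\ref{det})
the rotation $\bm\theta$ can be large for wave vectors close to the helical
axis, and it is not covered by (\ref{main}). Beyond linear order, agreement with
$\Lambda$CDM was shown only for the solutions of the last subsection. Halo
formation, local tests of gravity, and the instabilities that gravitational
waves can induce in braided theories \cite{Creminelli} all depend on the
nonlinear regime. They must be studied before the model can be regarded as
observationally viable.

\end{document}
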